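\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\herwdisc}{herwdisc}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Sharp Bounds for Hereditary Discrepancies\\ in Different Numbers of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove $\herdisc(\HH,b)\le(\frac ab+3)\herdisc(\HH,a)$ for every hypergraph or real matrix $\HH$ and all $a,b\ge2$. This answers a question of Doerr and Fouz, whose bound has the factor $2.0005\,a$. The term $\frac ab$ is sharp for all $a$ and $b$. For matrices we also find the second-order term: the best possible factor is $2\lceil\frac ab\rceil-\frac ab+o(1)$ whenever $b$ and $\frac ab$ both tend to infinity.
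\end{abstract}

\section{Introduction}

The discrepancy of a hypergraph measures how evenly a coloring of the vertices can divide all edges at once. The classical theory deals with two colors. Doerr and Srivastav \cite{DS} extended it to arbitrary numbers of colors.

The number of colors matters a great deal. A hypergraph can be perfectly balanced in one number of colors and far from balanced in another \cite{D02}. The \emph{hereditary} discrepancy, for which all induced subhypergraphs have to be colored, is more stable. Doerr \cite{D04} proved that passing from $a$ to $b$ colors increases it by a factor depending only on $a$ and $b$. Doerr and Fouz \cite{DF} reduced this factor to $O(a)$, which is the right order for $b=2$. They asked whether it can be lowered to $O(a/b)$. They also asked for the best constant in their underlying bound on weighted discrepancies, which they located between $\frac14$ and $1$. We know of no later improvement of these bounds.

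In this paper, we determine the best factor up to an additive constant for all $a$ and $b$. It lies between $a/b$ and $a/b+3$. When $b$ and $a/b$ are large, we determine it up to an additive $o(1)$. The constant in the weighted bound turns out to be asymptotically $\frac12$.

\section{Multi-Color Discrepancies}

This section fixes the notation and records the earlier bounds. They serve for comparison only, and our proofs do not rely on them.

\subsection{Discrepancies of Matrices and Hypergraphs}

Let $A\in\R^{m\times n}$ and $[n]=\{1,\dots,n\}$. For $v\in\R^n$ we write $\|v\|:=\|Av\|_\infty$, which is a seminorm. The indicator vector of $S\subseteq[n]$ is $\one_S$. A \emph{$c$--coloring} of $S$ is a partition into $c$ possibly empty classes $S_1,\dots,S_c$. The \emph{error} of the class $S_i$ is the vector $\one_{S_i}-\frac1c\one_S$. The \emph{$c$--color hereditary discrepancy} is
\[
\herdisc(A,c):=\max_{S\subseteq[n]}\ \min_{S_1,\dots,S_c}\ \max_{i\in[c]}\ \big\|\one_{S_i}-\tfrac1c\one_S\big\|.
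\]
Taking only $S=[n]$ gives the discrepancy $\disc(A,c)$. The discrepancies of a hypergraph are those of its edge--vertex incidence matrix.

For integers $a,b\ge2$, let $C(a,b)$ be the least number such that
\[
\herdisc(A,b)\le C(a,b)\herdisc(A,a)\qquad\text{for all real matrices }A.
\]
It is convenient to put $C(a,1):=0$. The bound of \cite{D04} has the factor $a^2(b-1)$. It was improved as follows.

\begin{theorem}[Doerr, Fouz \cite{DF}]\label{told}
For all $a,b\ge2$, we have $C(a,b)\le2.0005\,a$.
\end{theorem}

A hypergraph with one vertex and one nonempty edge has hereditary discrepancy $1-1/c$ in $c$ colors. Therefore
\begin{equation}\label{single}
C(a,b)\ge\frac{1-1/b}{1-1/a}.
\end{equation}
In particular, for $b>a$ the question of Doerr and Fouz has to be read as asking for a constant bound.

\subsection{Weighted Discrepancies}

For $z\in[0,1]$, define
\[
w_A(z):=\max_{S\subseteq[n]}\ \min_{T\subseteq S}\ \|\one_T-z\one_S\|,
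\qquad
\herwdisc(A,2):=\sup_{z\in[0,1]}w_A(z).
\]
The function $w_A$ is bounded. It satisfies $w_A(z)=w_A(1-z)$ and $w_A(\frac12)=\herdisc(A,2)$.

The rounding method of Beck and Spencer \cite{BS} and of Lov\'asz, Spencer and Vesztergombi \cite{LSV} gives $\herwdisc(A,2)\le2\herdisc(A,2)$. Doerr and Fouz generalized this to
\begin{equation}\label{oldweighted}
\herwdisc(A,2)\le a\herdisc(A,a).
\end{equation}
They obtained Theorem~\ref{told} by combining \eqref{oldweighted} with the bound $\herdisc(A,b)\le2.0005\herwdisc(A,2)$ of \cite{DS}. For a recent application of the case $a=2$, see \cite{LS}.

\section{Changing the Number of Colors}

Our main result is the following.

\begin{theorem}\label{tmain}
For every real matrix $A$ and all $a,b\ge2$,
\[
\herdisc(A,b)\le\Big(\frac ab+3\Big)\herdisc(A,a).
\]
More precisely, the following statements hold.
\begin{enumerate}
\item[(a)] We have $\frac ab\le C(a,b)\le\frac ab+3$. If $b\ge a$, then $C(a,b)\le3$.
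\item[(b)] For $a\ge b$, with an absolute implicit constant,
\[
C(a,b)=\frac ab+\Big(2+O\Big(\frac1b+\frac ba\Big)\Big)\Big(\Big\lceil\frac ab\Big\rceil-\frac ab\Big).
\]
\item[(c)] For fixed $a$, we have $\lim_{b\to\infty}C(a,b)=\frac a{a-1}$.
\end{enumerate}
\end{theorem}

The proof rests on a version of \eqref{oldweighted} that takes the size of the weight into account. Its point is that a weight of order $1/a$ costs only a constant factor.

\begin{theorem}\label{tweighted}
For every real matrix $A$, all $a\ge2$ and all $z\in[0,1]$,
\[
w_A(z)\le\Big(a\min\{z,1-z\}+\frac a{a-1}\Big)\herdisc(A,a).
\]
Moreover, $\herwdisc(A,2)\le(\frac a2+1)\herdisc(A,a)$.
\end{theorem}

From it we derive one bound for decreasing and one for increasing the number of colors.

\begin{theorem}\label{tdown}
Let $a\ge b\ge2$, $t=\lceil a/b\rceil$ and $\delta=t-a/b$. If $\delta=0$, then $C(a,b)\le a/b$. Otherwise,
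\[
C(a,b)\le\frac ab+\Big(2+\frac2{t-1}\Big)\delta .
\]
If $t=2$, then also $C(a,b)\le4$.
\end{theorem}

\begin{theorem}\label{tup}
Let $b\ge a\ge2$ and $k=\lfloor b/a\rfloor$. Then
\[
C(a,b)\le\max\Big\{\min\Big\{2,\ \frac a{a-1}+\frac ab\Big\},\ \ 1+\frac{C(a,k)}a+\frac1k\Big\}.
\]
\end{theorem}

Together with the examples of Section~\ref{slower}, these results imply the main theorem.

\begin{proof}[Proof of Theorem~\ref{tmain}]
(a) The lower bound follows from Fact~\ref{fhalf}. For $a\ge b$, the upper bound follows from Theorem~\ref{tdown}, where we use the last assertion if $t=2$.

For $b\ge a$, we prove $C(a,b)\le3$ by induction on $b$. It suffices to bound the second term in Theorem~\ref{tup}. If $k=1$, this term equals $2$. If $2\le k<a$, then $a\ge3$ and $C(a,k)\le a/k+3$, so the term is at most $1+2/k+3/a\le3$. If $k\ge a$, then $C(a,k)\le3$ by induction, and the term is at most $1+\frac32+\frac12=3$.

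(b) The upper bound is Theorem~\ref{tdown}, since $2/(t-1)\le4b/a$ for $t\ge2$. If $b$ and $a/b$ are both at least $10^5$, the lower bound is Theorem~\ref{tlower}. Otherwise $1/b+b/a\ge10^{-5}$, and $C(a,b)\ge a/b$ suffices.

(c) By (a), $L:=\limsup_{b\to\infty}C(a,b)$ is finite. Theorem~\ref{tup} gives $L\le\max\{\frac a{a-1},1+\frac La\}$, hence $L\le\frac a{a-1}$. The matching lower bound follows from \eqref{single}.
\end{proof}

For the rest of this section, we fix $A$ and $a$ and write $D:=\herdisc(A,a)$ and $w:=w_A$. An $a$--coloring of a set is \emph{good} if all its errors have norm at most $D$. Every subset of $[n]$ has a good coloring.

\subsection{A Simple Case}

The errors of a coloring sum to zero. Hence, in a good coloring,
\begin{equation}\label{merge}
\text{the sum of any $j$ errors has norm at most }\min\{j,a-j\}\,D.
\end{equation}
If $b$ divides $a$, merging the classes in groups of $a/b$ thus shows $C(a,b)\le a/b$. This observation goes back to \cite{D02}.

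If $b$ does not divide $a$, some classes are left over. As noted in \cite{DF}, recoloring them again and again costs a factor logarithmic in $n$. We proceed in the opposite order. We first set aside a few pieces of the right weight, chosen so that \emph{all} $a$ classes of one good coloring of the remaining set can be used.

\subsection{Small Weights}

We need the following one-step estimate, which is related to the digit-by-digit rounding in \cite{DF}.

\begin{lemma}\label{lstep}
For $y\in[0,1]$ and $j\in[a]$, we have $w(jy/a)\le\min\{j,a-j\}D+\frac ja\,w(y)$.
\end{lemma}

\begin{proof}
Given $S$, choose $Q\subseteq S$ with $\|\one_Q-y\one_S\|\le w(y)$. Let $T$ be the union of $j$ classes of a good coloring of $Q$. Then
\[
\one_T-\tfrac{jy}a\one_S=\big(\one_T-\tfrac ja\one_Q\big)+\tfrac ja\big(\one_Q-y\one_S\big),
\]
and \eqref{merge} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tweighted}]
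Let $E:=\sup_z\big(w(z)-aD\min\{z,1-z\}\big)$. This number is finite and nonnegative. By symmetry, we only need to consider $z\le\frac12$.

If $z\le1/a$, Lemma~\ref{lstep} with $j=1$ and $y=az$ gives
\begin{equation}\label{small}
w(z)\le D+\tfrac1a\,w(az)\le azD+D+\tfrac1aE.
\end{equation}
If $1/a<z\le\frac12$, we apply it with $j=a-1$ and $y=\frac a{a-1}(1-z)$. Since $(a-1)(1-y)=az-1$, we get
\begin{equation}\label{large}
w(z)=w(1-z)\le D+\tfrac{a-1}a\big(aD(1-y)+E\big)=azD+\tfrac{a-1}aE.
\end{equation}
Thus $E\le\max\{D+\frac1aE,\frac{a-1}aE\}$. In either case $E\le\frac a{a-1}D$, which is the first claim.

Now let $W:=\sup_zw(z)$. By \eqref{large} and the first inequality in \eqref{small}, we have $W\le\max\{(\frac a2+1)D,\ D+\frac1aW\}$. Since $\frac a{a-1}\le\frac a2+1$, the second claim follows.
\end{proof}

In particular, $w(z)\le aD$ for all $z$.

For the weight $\frac12$ one can say more. Let $a$ be odd. Lemma~\ref{lstep} with $j=1$ gives $w(\frac a{a+1})=w(\frac1{a+1})\le D+\frac1aw(\frac a{a+1})$, so $w(\frac a{a+1})\le\frac a{a-1}D$. Applying the lemma with $j=\frac{a+1}2$ and $y=\frac a{a+1}$ now yields
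\[
C(a,2)\le\frac{a-1}2+\frac{a+1}{2(a-1)}=\frac a2+\frac1{a-1}.
\]
Hence the term $1/b$ in Theorem~\ref{tmain}(b) cannot be omitted.

\subsection{The Main Construction}

The next lemma sets aside $s$ pieces of weight $1/N$ each.

\begin{lemma}\label{laside}
Let $N\ge a$, $0\le s\le a$ and $S\subseteq[n]$. There are a partition $Q_1,\dots,Q_s,T$ of $S$ and vectors $q,e_1,\dots,e_s$ with $\|q\|\le w(a/N)$ and $\|e_i\|\le D$ such that
\[
\one_{Q_i}-\tfrac1N\one_S=e_i+\tfrac1aq,
\qquad
r:=\one_T-\big(1-\tfrac sN\big)\one_S=-\sum_{i=1}^se_i-\tfrac saq .
\]
Moreover, $\|r\|\le aD$.
\end{lemma}

\begin{proof}
Choose $Q\subseteq S$ such that $q:=\one_Q-\frac aN\one_S$ has norm at most $w(a/N)$. Let $Q_1,\dots,Q_a$ be a good coloring of $Q$ with errors $e_1,\dots,e_a$, and put $T:=S\setminus(Q_1\cup\dots\cup Q_s)$. Both identities are immediate. By \eqref{merge} and $\|q\|\le aD$, we have $\|r\|\le(a-s)D+sD$.
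\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdown}]
The case $\delta=0$ was treated above. Let $\delta>0$, $N:=tb$ and $s:=N-a=\delta b$. Then $t\ge2$, $1\le s<b$ and $(t-1)b\le a-1$.

Apply Lemma~\ref{laside} to an arbitrary set $S$. Since $1-a/N=s/N$, Theorem~\ref{tweighted} gives
\begin{equation}\label{qbound}
\tfrac1a\|q\|\le\big(\tfrac sN+\tfrac1{a-1}\big)D.
\end{equation}
Let $T_1,\dots,T_a$ be a good coloring of $T$ with errors $f_1,\dots,f_a$. Then
\[
\one_{T_j}-\tfrac1N\one_S=f_j+\tfrac1ar .
\]
We now have $s+a=tb$ pieces. For $i\le s$, color $i$ receives $Q_i$ and $t-1$ of the sets $T_j$. Each remaining color receives $t$ of the sets $T_j$. This uses every piece exactly once.

For $i>s$, the error of color $i$ is a sum of $t$ vectors $f_j$ plus $\frac tar$. By \eqref{qbound}, its norm is at most
\begin{equation}\label{heavy}
\Big(t+\frac{ts}a\Big(1+\frac sN+\frac1{a-1}\Big)\Big)D=\Big(t+\frac{ts}{a-1}+\frac{s^2}{ab}\Big)D .
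\end{equation}
For $i\le s$, the error is a sum of $t-1$ vectors $f_j$ plus
\[
e_i+\frac qa+\frac{t-1}a\,r=\Big(1-\frac{t-1}a\Big)e_i-\frac{t-1}a\sum_{j\in[s]\setminus\{i\}}e_j+\Big(1-\frac{(t-1)s}a\Big)\frac qa .
\]
Both parentheses on the right lie in $[0,1]$. Using $\frac1{a-1}\le\frac{2(t-1)}a$ and $N\ge a$, we see that the norm of this error is at most
\begin{equation}\label{light}
\Big(t+\frac{(s-2)(t-1)}a+\frac sN+\frac1{a-1}\Big)D\le\Big(t+\frac{ts}a\Big)D.
\end{equation}
So \eqref{heavy} is a bound for all colors. The stated estimate follows from
\[
t=\frac ab+\delta,\qquad\frac{ts}{a-1}\le\frac{t\delta}{t-1},\qquad\frac{s^2}{ab}\le\frac\delta{t-1}.
\]
Finally, let $t=2$. Then \eqref{light} is at most $4D$, and the colors $i>s$ have errors of norm at most $2D+\frac2a\|r\|\le4D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tup}]
Apply Lemma~\ref{laside} to an arbitrary set $S$ with $N:=b$ and $s:=b-ka$. The sets $Q_1,\dots,Q_s$ are the first $s$ color classes. Their errors have norm at most $D+w(a/b)/a$. By Theorem~\ref{tweighted}, this is at most $\min\{2,\frac a{a-1}+\frac ab\}D$.

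Partition $T$ into $T_1,\dots,T_k$ with $\|\one_{T_j}-\frac1k\one_T\|\le C(a,k)D$, and take a good coloring of each $T_j$. This produces the remaining $ka$ classes. For such a class $Y\subseteq T_j$, we have
\[
\one_Y-\tfrac1b\one_S=\big(\one_Y-\tfrac1a\one_{T_j}\big)+\tfrac1a\big(\one_{T_j}-\tfrac1k\one_T\big)+\tfrac1{ka}r .
\]
The norm of this vector is at most $(1+C(a,k)/a+1/k)D$.
\end{proof}

\section{Tight Examples}\label{slower}

\subsection{The Leading Term}

The complete hypergraph used in \cite{DF} gives the ratio $a/4$ for $b=2$. Keeping only the edges of middle size does better.

\begin{fact}\label{fhalf}
Let $\HH$ have $2\nu$ vertices, with all $\nu$--element sets as edges. Then for all $c\ge2$,
\[
\tfrac\nu c\le\herdisc(\HH,c)\le\tfrac\nu c+1 .
\]
\end{fact}

\begin{proof}
In any $c$--coloring of all vertices, some class has at most $\nu$ elements and is therefore disjoint from some edge. This gives the lower bound.

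For the upper bound, split a vertex set $S$ into classes whose sizes differ by at most one. Every edge $F$ satisfies $|S|-\nu\le|F\cap S|\le\nu$. Hence, for every class $T$,
\[
-\frac\nu c\le|F\cap T|-\frac{|F\cap S|}c\le\frac{|S|}c+1-\frac{|S|-\nu}c=\frac\nu c+1.\qedhere
\]
\end{proof}

Letting $\nu\to\infty$, we obtain $C(a,b)\ge a/b$. We also see that the factor $\frac a2+1$ in Theorem~\ref{tweighted} cannot be replaced by anything smaller than $\frac a2$.

\subsection{The Second-Order Term}

The complete hypergraph on $a$ vertices has hereditary discrepancy at most $1$ in $a$ colors. In $b$ colors, it has a monochromatic edge of size $\lceil a/b\rceil$. Thus $C(a,b)\ge(1-1/b)\lceil a/b\rceil$, and one might expect $\lceil a/b\rceil$ to be the right factor for large $b$. In fact, the rounding loss $\delta$ has to be paid twice.

\begin{theorem}\label{tlower}
Let $b\ge10^5$, $x:=a/b\ge10^5$ and $\delta:=\lceil x\rceil-x$. Then
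\[
C(a,b)\ge x+\Big(2-\frac{300}b\Big)\delta .
\]
\end{theorem}

Our matrix has a block $R$ of columns that behaves like the example in Fact~\ref{fhalf}. A second block is a product space with one coordinate for each subset of $R$. It forces a $b$--coloring to imitate the $a$--coloring of one particular subset. This use of a product space resembles the long code \cite{BGS}. The following lemma is in the spirit of the stability theorems in \cite{FKN,ADFS}, but has a direct proof.

For a finite nonempty set $I$, let $\Omega:=[a]^I$. A \emph{slice} is a set $\Omega_{\tau,u}:=\{\omega\in\Omega\mid\omega_\tau=u\}$ with $\tau\in I$ and $u\in[a]$. The \emph{density} of $X$ in this slice is $|X\cap\Omega_{\tau,u}|/|\Omega_{\tau,u}|$. All measures are nonnegative.

\begin{lemma}\label{lproduct}
Let $b\ge20$ and $0<\eta\le\frac1{10}$. For every partition $X_1,\dots,X_b$ of $\Omega$, one of the following holds.
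\begin{enumerate}
\item[(i)] Some class supports a measure of total mass $(1+\eta)a/b$ that gives mass at most $1$ to every slice.
\item[(ii)] There is a $\sigma\in I$ such that $\sum_{u\in[a]}(1/d_u-1)\le2\eta a$, where $d_u$ is the largest density of a class in $\Omega_{\sigma,u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. By linear programming duality, for every $i$ there are numbers $y^i_{\tau,u}\ge0$ with $\sum_{\tau,u}y^i_{\tau,u}\le(1+\eta)a/b$ such that
\[
F_i(\omega):=\sum_{\tau\in I}y^i_{\tau,\omega_\tau}\ge1\qquad\text{for all }\omega\in X_i.
\]
We may assume $y^i_{\tau,u}\le1$. Let $\omega$ be uniformly distributed in $\Omega$, and put
\[
G_\tau(u):=\sum_iy^i_{\tau,u},\qquad g_\tau:=\E\,G_\tau(\omega_\tau),\qquad z_\tau:=\min_uG_\tau(u).
\]
Then $\E F_i\le(1+\eta)/b$ and $\sum_\tau g_\tau\le1+\eta$. Evaluating $\sum_iF_i\ge1$ at a point that minimizes all $G_\tau$ gives $\sum_\tau z_\tau\ge1$.

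For $G\ge z\ge0$, we have $G\min\{G,1\}\le zG+G-z$, as one checks separately for $G\le1$ and $G\ge1$. Hence
\[
\sum_i(y^i_{\tau,u})^2\le z_\tau G_\tau(u)+G_\tau(u)-z_\tau .
\]
Choose $\sigma$ with $z_\sigma$ maximal. Since the coordinates of $\omega$ are independent,
\[
1\le\E\sum_iF_i^2\le\sum_\tau(z_\tau g_\tau+g_\tau-z_\tau)+\sum_i(\E F_i)^2\le1.1\,z_\sigma+0.1+\frac{1.21}{20}.
\]
Thus $g_\sigma\ge z_\sigma\ge\frac34$, and $p:=\sum_{\tau\ne\sigma}g_\tau\le\frac12$.

Every $\omega\in X_i\cap\Omega_{\sigma,u}$ satisfies $1\le y^i_{\sigma,u}+\sum_{\tau\ne\sigma}G_\tau(\omega_\tau)$. Averaging over the slice gives $1\le d_uG_\sigma(u)+p$. Consequently,
\[
\sum_u\frac1{d_u}\le\frac{a\,g_\sigma}{1-p}\le\frac{a(1+\eta-p)}{1-p}\le a+2\eta a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tlower}]
By Fact~\ref{fhalf}, we may assume $\delta>0$. We keep $a$ and $b$ fixed and let a parameter $n$ tend to infinity. All $o(\cdot)$ terms are uniform in the colorings and sets that occur. For a function $\varphi$ and a set $U$, we write $\varphi(U):=\sum_{v\in U}\varphi(v)$.

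\medskip\noindent\emph{The columns.}
Let $R$ be a set of $n$ elements. For every $S\subseteq R$, fix a partition $S_1,\dots,S_a$ into sets whose sizes differ by at most one. Let $\Omega:=[a]^I$ with $I:=2^R$, and let $V$ be the disjoint union of $R$ and $\Omega$. For $U\subseteq V$ with $S=U\cap R$, define an $a$--coloring of $U$ by
\[
U_u:=S_u\cup(U\cap\Omega_{S,u}),\qquad u\in[a].
\]
Call $\varphi\in\R^V$ \emph{admissible} if $|\varphi(U_u)-\varphi(U)/a|\le1$ for all $U$ and $u$. A matrix with admissible rows has hereditary discrepancy at most $1$ in $a$ colors.

Fix a $b$--coloring of $V$. A \emph{witness of value $v$} is an admissible $\varphi$ such that $|\varphi(X)-\varphi(V)/b|\ge v$ for some class $X$. It suffices to find a witness of value $x+(2-300/b)\delta-o(1)$. Indeed, the matrix with one such row for each $b$--coloring then has at least this discrepancy in $b$ colors.

The vector $\one_R$ is admissible. Unless it is a witness of value $x+2$, every class $X$ satisfies
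\begin{equation}\label{size}
|X\cap R|=n/b+o(n).
\end{equation}
So we assume \eqref{size} from now on.

\medskip\noindent\emph{The rows.}
Let $X$ be a class and $\alpha\in[0,1]$. Let $h\colon R\to[-1,\alpha]$ satisfy $h(R)=0$ and be equal to $\alpha$ on $X\cap R$. Put
\[
\gamma(S,u):=\frac{a\,h(S_u)+h(R\setminus S)}n .
\]
Since $a|S_u|+|R\setminus S|=n+o(n)$, we have
\begin{equation}\label{gamma}
-1-o(1)\le\gamma(S,u)\le\alpha+o(1).
\end{equation}
Let $\mu$ be a measure on $X\cap\Omega$ of total mass $M\le2a$ such that
\begin{equation}\label{capacity}
\mu(\Omega_{S,u})\le1-\gamma(S,u)+o(1)\qquad\text{for all }S,u.
\end{equation}
By \eqref{gamma}, this condition holds automatically for slices of mass at most $1-\alpha$.

Let $\varphi$ be equal to $\frac anh$ on $R$ and to $\mu$ on $\Omega$. For $U\subseteq V$ with $S=U\cap R$,
\[
\varphi(U_u)-\tfrac1a\varphi(U)=\gamma(S,u)+\mu(U\cap\Omega_{S,u})-\tfrac1a\mu(U\cap\Omega).
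\]
This lies between $-1-M/a-o(1)$ and $1+o(1)$. By \eqref{size}, we have $\varphi(X)-\varphi(V)/b=\alpha x+M-M/b+o(1)$. So a multiple of $\varphi$ is a witness of value
\begin{equation}\label{value}
\frac{\alpha x+M-M/b}{1+M/a}-o(1).
\end{equation}

Now apply Lemma~\ref{lproduct} with $\eta:=1/2000$ to the coloring of $\Omega$. If (i) holds, take $\alpha=0$, $h=0$ and the measure from (i). For large $n$, the value \eqref{value} is at least $(1+\eta)(1-3/b)x\ge x+2$. We may therefore assume that (ii) holds for some coordinate $\sigma=S^*\subseteq R$.

\medskip\noindent\emph{Choosing the class.}
Call $u\in[a]$ \emph{mixed} if $d_u<4/b$, and let $B$ be the number of mixed values. Then $B(b/4-1)\le2\eta a$, so $B\le10\eta x$.

Assign each value $u$ that is not mixed to one class of density at least $4/b$ in $\Omega_{S^*,u}$. Assign each mixed $u$ to all classes of density at least $1/(2b)$ in $\Omega_{S^*,u}$. These classes fill at least half of the slice, so there are at least $b/8$ of them. In total, we make at least $a-B+Bb/8\ge a+Bb/16$ assignments.

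Hence some class $X$ receives a set $J$ of $\ell:=\lceil x+B/16\rceil$ values. The number $\lambda:=\ell-x$ satisfies
\[
\max\{\delta,B/16\}\le\lambda\le\eta x+1\le x/1000 .
\]
Given numbers $m_u\in[0,2]$ for $u\in J$ with sum $M$, let $\mu$ spread the mass $m_u$ uniformly over $X\cap\Omega_{S^*,u}$ for each $u\in J$. A slice $\Omega_{S,v}$ with $S\ne S^*$ contains exactly a $1/a$ fraction of each $\Omega_{S^*,u}$. Treating the mixed values separately, we obtain
\begin{equation}\label{others}
\mu(\Omega_{S,v})\le\frac Ma\cdot\frac b4+B\cdot\frac2a\cdot2b\le\frac{M/4+64\lambda}x\qquad\text{for }S\ne S^*.
\end{equation}
It remains to choose $\alpha$, $h$ and the numbers $m_u$.

\medskip\noindent\emph{Case 1: $|S^*|<2n/3$.}
Let $\alpha:=\frac13$. Put $h:=\frac13$ on $S^*\cup(X\cap R)$, a set of at most $3n/4$ elements. On the rest of $R$, let $h$ be the constant in $[-1,0]$ for which $h(R)=0$. Then
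\[
\gamma(S^*,u)=\frac{a|S^*_u|-|S^*|}{3n}=o(1).
\]
Take $m_u:=1$ for all $u\in J$, so that $M=\ell$. The bound in \eqref{others} is less than $\frac23$, hence \eqref{capacity} holds. For large $n$, the value \eqref{value} is at least $\frac43(1-3/b)x\ge x+2$.

\medskip\noindent\emph{Case 2: $|S^*|\ge2n/3$.}
Let $\alpha:=1-86\lambda/x$, so that $0.9\le\alpha\le1-86\delta/x$. Put
\[
P:=\bigcup_{u\in J}S^*_u,\qquad Z:=\big(P\cup(R\setminus S^*)\big)\setminus X .
\]
For large $n$, we have $|Z|\le2n/b+n/3\le0.4\,n$. Let $h$ be $\alpha$ on $X\cap R$, $-1$ on $Z$, and constant on the rest of $R$. The constant $\alpha$ would make $h(R)$ positive, and the constant $-1$ would make it negative. So some constant in $[-1,\alpha]$ gives $h(R)=0$.

On the disjoint sets $P$ and $R\setminus S^*$, we have $h=-1+(1+\alpha)\one_X$. Using $\ell\le a$, $a|P|=\ell|S^*|+o(n)$ and \eqref{size}, we compute
\begin{align*}
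\sum_{u\in J}\gamma(S^*,u)&=\frac{a\,h(P)+\ell\,h(R\setminus S^*)}n\\
&\le\frac{-a|P|-\ell|R\setminus S^*|+(1+\alpha)a|X\cap R|}n\\
&=-\ell+(1+\alpha)x+o(1).
\end{align*}
By \eqref{gamma}, the numbers $c_u:=\min\{2,1-\gamma(S^*,u)\}$ are nonnegative for large $n$, and
\[
\sum_{u\in J}c_u\ge2\ell-(1+\alpha)x-o(1)=88\lambda-o(1).
\]
Choose $m_u\in[0,c_u]$ such that $88\lambda-o(1)\le M\le88\lambda$. The bound in \eqref{others} is then at most $86\lambda/x=1-\alpha$, so \eqref{capacity} holds. Up to $o(1)$, the value \eqref{value} equals
\[
\frac{x+2\lambda-88\lambda/b}{1+88\lambda/a}
\ge x+2\lambda-\frac{88\lambda}b-(x+2\lambda)\frac{88\lambda}a
\ge x+\Big(2-\frac{264}b\Big)\lambda .
\]
Since $\lambda\ge\delta$, this completes the proof.
\end{proof}

\subsection{All Numbers of Colors at Once}

Up to constant factors, Theorem~\ref{tmain} accounts for all relations among the hereditary discrepancies in different numbers of colors. Call a function $\phi$ on $\{2,\dots,N\}$ \emph{regular} if $\phi(c)$ is nonincreasing and $c\,\phi(c)$ is nondecreasing.

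\begin{theorem}
For every matrix $A$, there is a regular $\phi$ with $\frac14\phi(c)\le\herdisc(A,c)\le\phi(c)$ for $2\le c\le N$. Conversely, for every regular $\phi\ge1$, there is a hypergraph $\HH$ with $\frac12\phi(c)\le\herdisc(\HH,c)\le3\phi(c)$ for $2\le c\le N$.
\end{theorem}

\begin{proof}
The function $\phi(c):=\max_{2\le j\le N}\min\{1,j/c\}\herdisc(A,j)$ is regular. By Theorem~\ref{tmain}(a), it satisfies the first claim.

For the converse, let $D_j:=\lceil\phi(j)\rceil$. Let $\HH_j$ have $jD_j$ vertices and all sets of at most $D_j$ vertices as edges. Let $\HH$ be the disjoint union of $\HH_2,\dots,\HH_N$. Every $c$--coloring of $\HH_c$ has a monochromatic edge of size $D_c$, which gives the lower bound. Colorings with nearly equal class sizes show $\herdisc(\HH_j,c)\le\min\{D_j,\lceil jD_j/c\rceil\}$. By regularity, this is at most $\phi(c)+2\le3\phi(c)$ for every $j$.
\end{proof}

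\section{Summary and Outlook}

Passing from $a$ to $b$ colors increases the hereditary discrepancy by a factor of at most $a/b+3$, and the factor $a/b$ does occur. This settles the question in \cite{DF} about the dependence on $b$. For the weighted discrepancy, the best factor lies between $a/2$ and $a/2+1$. When $b$ and $a/b$ are large, the best factor for matrices is $2\lceil a/b\rceil-a/b+o(1)$, so the construction in Theorem~\ref{tdown} is optimal to second order.

We have not determined $C(a,b)$ exactly for all pairs. The least $K$ such that $C(a,b)\le a/b+K$ always holds lies in $[2,3]$. The lower bound follows from either of the parts (b) and (c) of Theorem~\ref{tmain}. Our upper bound exceeds $a/b+2$ noticeably only when $a/b$ is small, and new arguments seem to be needed there.

Finally, the examples in Theorem~\ref{tlower} have entries of both signs. We do not know whether hypergraphs attain the same second-order term.

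\end{document}
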